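\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gall}[1]{G^{\mathrm{all}}_{#1}}

\title{A Short Analysis of the K\H{o}nig Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the K\H{o}nig graph process the edges of $K_n$, with $n$ even, are offered in
a uniformly random order, and an edge is kept exactly when the resulting graph
has equal matching and vertex cover numbers. Kam\v{c}ev, Krivelevich, Morrison
and Sudakov proved that, with high probability, the process acquires a perfect
matching and a unique optimal cover within $O(n\log n)$ steps, that its final
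graph misses only $O(n)$ of the pairs meeting this cover, and that its isolated
vertices outlive those of the Erd\H{o}s--R\'enyi process. We give a short,
self-contained proof of all these results. The same proof shows that the perfect
matching appears after $(\frac34+o(1))n\log n$ steps, which answers a question
of theirs.
\end{abstract}

\maketitle

\section{Introduction}

The random graph process of Erd\H{o}s and R\'enyi~\cite{er60} inserts the edges
of $K_n$ one at a time in a uniformly random order. One obtains a constrained
process by discarding each edge whose insertion would destroy a prescribed
property. Early examples are the bounded-degree process of Ruci\'nski and
Wormald~\cite{rw92} and the triangle-free and bipartite processes of Erd\H{o}s,
Suen and Winkler~\cite{esw95}. Global constraints that have been analysed since
include planarity~\cite{gsst08} and having no matching of a given
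size~\cite{kkls18}.

This paper concerns a constraint that is global and also non-monotone. Write
$\nu(G)$ for the size of a maximum matching in a graph $G$, and $\tau(G)$ for
the size of a smallest, or \emph{optimal}, vertex cover. Always
$\nu(G)\le\tau(G)$, and $G$ is a \emph{K\H{o}nig graph} if equality holds.
Kam\v{c}ev, Krivelevich, Morrison and Sudakov~\cite{kkms} introduced the
following \emph{K\H{o}nig process}. Take a set $V$ of $n$ vertices, where $n$ is
even, and list its $N:=\binom n2$ pairs in a uniformly random order
$e_1,\dots,e_N$. The graph $G_0$ has no edges. At \emph{step} $m\ge0$ the pair
$e_{m+1}$ is \emph{offered}. If $G_m+e_{m+1}$ is a K\H{o}nig graph, then the
pair is \emph{accepted} and $G_{m+1}:=G_m+e_{m+1}$. If not, it is
\emph{rejected} and $G_{m+1}:=G_m$.

There are two main results in~\cite{kkms}. The first, Theorem~1.2 there, says
that with high probability%
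\footnote{That is, with probability tending to $1$ as $n\to\infty$. Logarithms
are natural. Results of~\cite{kkms} are numbered as in the arXiv version.}
$G_{(1+\delta)n\log n}$ has a perfect matching for any fixed $\delta>0$, that
$G_{4n\log n}$ has a unique optimal cover, and that only $O(n)$ pairs meeting
this cover are absent from $G_N$. We prove it in a stronger form.

\begin{thm}\label{thm:final}
Fix $\delta>0$. The following statements hold with high probability.
\begin{enumerate}[(i)]
\item $G_{(3/4+\delta)n\log n}$ has a perfect matching.
\item There is a set $C$ which is the unique optimal cover of $G_m$ for every
$m\ge 2n\log n$.
\item All but $O(n)$ of the pairs that meet $C$ are edges of $G_N$.
\end{enumerate}
\end{thm}

The unconstrained process loses its last isolated vertex and gains a perfect
matching after $(\frac12+o(1))n\log n$ steps~\cite{er66}. The second main result
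of~\cite{kkms}, Theorem~1.3 there, shows that the K\H{o}nig process is slower:
with high probability it still has isolated vertices after
$(\frac12+\frac1{70})n\log n$ steps. Since the graphs $G_m$ increase with $m$,
this follows from the case $\delta=\frac15$ of our next theorem.

\begin{thm}\label{thm:delay}
Fix $0<\delta<\frac34$. With high probability, $G_{(3/4-\delta)n\log n}$ has at
least $n^{\delta/2}$ isolated vertices.
\end{thm}

The two theorems place the threshold for a perfect matching at
$(\frac34+o(1))n\log n$. This answers Question~8.1 of~\cite{kkms}, whose authors
predicted the constant $\frac34$ on heuristic grounds.

The proofs in~\cite{kkms} build the matching inside subgraphs of large minimum
degree. For the delay they go on to study the distances between vertices of
small degree, construct many disjoint alternating paths, and follow the parity
of the number of isolated and `quasi-isolated' vertices. We replace all of this
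by one estimate, for the time that the process spends at each value of $\nu$. It
needs expansion only for sets of linear size, and it gives both theorems. The
only probabilistic tools are the inequalities of Markov and Chebyshev.

Several ideas do come from~\cite{kkms}, although we use none of its results
without proof. They are the acceptance criterion in
Proposition~\ref{prop:basic}, the union bound behind Lemma~\ref{lem:empty} and
its use for Theorem~\ref{thm:final}(iii) (compare \cite[Section~5]{kkms}), and
the last step of the uniqueness proof. So is the insight that the delay is
caused by steps at which an isolated vertex can be joined to only about half of
the other vertices. Counting the pairs that would enlarge a maximum matching is
a classical method, see Bollob\'as and Frieze~\cite{bf85}, and so is the use of
alternating paths from unmatched vertices~\cite{lp86}. Lemma~\ref{lem:mobile} is
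a simple relative of the fact that a digraph with an arc between any two large
sets has a long path~\cite{bks12}.

Section~\ref{sec:overview} states the two main lemmas, and
Section~\ref{sec:prelim} collects our tools. The main lemmas are proved in
Sections~\ref{sec:rigid} and~\ref{sec:matching}, and the latter also contains
Theorem~\ref{thm:final}(i). We complete the proof of Theorem~\ref{thm:final} in
Section~\ref{sec:final} and prove Theorem~\ref{thm:delay} in
Section~\ref{sec:delay}. Section~\ref{sec:open} lists some open problems.

\section{Overview of Proof}\label{sec:overview}

We fix a constant $0<\eps\le\frac1{100}$ and put $T:=2n\log n$. We assume that
$n$ is large and omit floors and ceilings. The graph of offered pairs
$e_1,\dots,e_m$ is denoted by $\Gall m$, and $\EE_m$ is expectation conditional
on $(e_1,\dots,e_m)$.

Let $G$ be a K\H{o}nig graph on $V$. An \emph{exposed set} of $G$ is the set of
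vertices missed by some maximum matching. All exposed sets have the same even
size $d(G):=n-2\nu(G)$, the \emph{deficiency} of $G$. A \emph{booster} is a pair
of vertices contained in some exposed set. Let $A(G)$ be the union of the
exposed sets and $D(G)$ the union of the optimal covers. For $G=G_m$ we write
$d_m$, $A_m$ and $D_m$.

The first main lemma says that, on average, $D_m$ contains little besides the
eventual optimal cover.

\begin{lem}\label{lem:rigid}
With high probability, every optimal cover $C$ of $G_T$ satisfies
\[
\sum_{m<T}|D_m\setminus C|\le 6n^2 .
\]
\end{lem}

To state the second, we assign a \emph{stage} to each K\H{o}nig graph $G$ with
$d(G)>0$.
\begin{itemize}
\item \emph{Stage 1:} $G$ has fewer than $\eps^2n^2/3$ boosters, and
$|A(G)|<\eps n$.
\item \emph{Stage 2:} $G$ has fewer than $\eps^2n^2/3$ boosters, and
$|A(G)|\ge\eps n$.
\item \emph{Stage 3:} $G$ has at least $\eps^2n^2/3$ boosters.
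\end{itemize}
There are at least $\binom{d(G)}2$ boosters, so
\begin{equation}\label{eq:smalld}
d(G)<\eps n\quad\text{unless $G$ is in stage 3.}
\end{equation}
Step $m$ is in the same stage as $G_m$. Let $S_i$ be the number of steps $m<T$
in stage $i$.

\begin{lem}\label{lem:time}
With high probability,
\[
S_1\le\left(\tfrac12+3\eps\right)n\log n,\qquad
S_2\le\left(\tfrac14+2\eps\right)n\log n,\qquad
S_3\le\frac{2n}{\eps^2},\qquad
\sum_{m<T}d_m=O(n^2).
\]
\end{lem}

Here is the reason. While the deficiency has a fixed value $d$, the stage can
only go up. In stage~1, joining an unmatched vertex to almost any vertex of an
optimal cover makes $A_m$ large. There are about $dn/2$ such pairs, so we wait
at most about $n/d$ steps. In stage~2, almost all such pairs lead to stage~3,
and there are about as many boosters again, so we wait at most about $n/(2d-2)$
steps. In stage~3 a booster arrives after $O(1)$ steps. Summing over even
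$d\le n$ gives the constants $\frac12$ and $\frac14$, and their sum is the
constant in Theorem~\ref{thm:final}(i).

The bound on $S_2$ also explains Theorem~\ref{thm:delay}. By
Lemma~\ref{lem:rigid}, an isolated vertex gains an edge with probability at most
about $1/n$ in a typical step of stage~1, and the probability is at most about
$2/n$ in any step. Hence the logarithm of the number of isolated vertices falls
by at most about $(t+S_2)/n$ in $t$ steps. For it to fall by $\log n$, we need
$t$ to be at least about $\frac34n\log n$.

\section{Preliminaries and Probabilistic Tools}\label{sec:prelim}

\subsection{Adding an edge to a K\H{o}nig graph}

\begin{prop}\label{prop:basic}
Let $G$ be a K\H{o}nig graph and let $f$ be a non-edge of $G$.
\begin{enumerate}[(a)]
\item Every maximum matching matches every optimal cover $C$ into
$V\setminus C$. In particular, $A(G)\cap D(G)=\emptyset$.
\item The graph $G+f$ is K\H{o}nig if and only if $f$ is a booster or $f$ meets
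$D(G)$. The matching number increases in the first case, and not in the second.
\item If $f$ meets $D(G)$, then exposed sets of $G$ are exposed sets of $G+f$,
and optimal covers of $G+f$ are optimal covers of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $C$ meets each of the $|C|$ disjoint edges of a maximum matching, which
gives~(a). Adding $f$ raises each of $\nu$ and $\tau$ by at most one. It raises
$\nu$ exactly when $f$ is a booster, and it raises $\tau$ exactly when $f$
avoids $D(G)$. By~(a), boosters avoid $D(G)$. This gives~(b), and (c) holds
because neither $\nu$ nor $\tau$ changes.
\end{proof}

\subsection{Probabilistic estimates}

Any $k$ given pairs all lie in $\Gall T$ with probability at most $(T/N)^k$. As
$n2^n(T/N)^{\eps n}=o(1)$, with high probability
\begin{equation}\label{eq:degree}
\Gall T\text{ has maximum degree at most }\eps n .
\end{equation}
We will also use the following standard martingale bounds.

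\begin{lem}\label{lem:mart}
For $0\le m<t$, let $Z_m$ be a random variable determined by
$(e_1,\dots,e_{m+1})$. Put $Z:=\sum_{m<t}Z_m$ and $Z^*:=\sum_{m<t}\EE_m[Z_m]$,
and let $L>0$.
\begin{enumerate}[(a)]
\item If $\sum_{m<t}Z_m^2\le Q$ always holds, then
$\PP[\,|Z-Z^*|\ge L\,]\le Q/L^2$.
\item If every $Z_m$ takes values in $\{0,1\}$, then
\[
\PP[Z=0\text{ and }Z^*\ge L]\le e^{-L}
\qquad\text{and}\qquad
\PP[Z\ge3L\text{ and }Z^*\le L]\le e^{-L}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The differences $Z_m-\EE_m[Z_m]$ are orthogonal, so
$\EE[(Z-Z^*)^2]\le\sum_m\EE[Z_m^2]\le Q$. Chebyshev's inequality gives~(a).
For~(b), let $\theta\in\{-1,1\}$. Since $1+x\le e^x$, the non-negative variable
$(1+\theta Z_m)e^{-\theta\EE_m[Z_m]}$ has conditional expectation at most $1$.
Multiplying over $m$ gives $\EE[\mathbf 1_{\{Z=0\}}e^{Z^*}]\le1$ and
$\EE[2^Ze^{-Z^*}]\le1$. Now apply Markov's inequality, noting that $8>e^2$.
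\end{proof}

\section{Rigidity and expansion}\label{sec:rigid}

An offered pair that meets $D_m$ is always accepted. This has the following
consequence for sets with no edge between them.

\begin{lem}\label{lem:empty}
With high probability the following holds for all $t\le T$ and all
$X,Y\subseteq V$, not necessarily disjoint. If $G_t$ has no edge $xy$ with
$x\in X$ and $y\in Y$, then
\[
|X|\sum_{m<t}|Y\cap D_m|\le 3n^3 .
\]
\end{lem}

\begin{proof}
Fix $t$, $X$ and $Y$. Let $Z_m$ indicate that $e_{m+1}=xy$ for some $x\in X$ and
$y\in Y\cap D_m$. There are at least $(|X||Y\cap D_m|-n)/2$ such pairs, and at
most $T$ of them were offered earlier. Hence
\[
\EE_m[Z_m]\ge\frac{|X||Y\cap D_m|-3T}{n^2}.
\]
If the statement fails for $t,X,Y$, then $Z=0$, while
$Z^*\ge3n-3T^2/n^2\ge2n$. By Lemma~\ref{lem:mart}(b) this has probability at
most $e^{-2n}$. There are at most $(T+1)4^n=o(e^{2n})$ choices of $t,X,Y$.
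\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
The set $V\setminus C$ is independent in $G_T$, and it has $n-\nu(G_T)\ge n/2$
vertices. Apply Lemma~\ref{lem:empty} with $t=T$ and $X=Y=V\setminus C$.
\end{proof}

Write $\Gamma(X)$ for the set of vertices that have a neighbour in $X$. Call a
graph on $V$ an \emph{expander} if $|\Gamma(X)|>(\frac12-\eps)n$ whenever
$|X|\ge\eps n$. Put $m_0:=9n/\eps^2$.

\begin{lem}\label{lem:expand}
With high probability, $S_3\le2n/\eps^2$ and $G_m$ is an expander for all
$m\ge m_0$.
\end{lem}

\begin{proof}
For $m<T$, let $Z_m$ indicate that step $m$ increases the matching number. Then
$Z=\sum Z_m^2\le n/2$, so Lemma~\ref{lem:mart}(a) gives $Z^*\le n$ with high
probability. In stage~3 we have
$\EE_m[Z_m]\ge(\eps^2n^2/3-T)/N\ge\eps^2/2$. Thus $S_3\le2n/\eps^2$.

By~\eqref{eq:smalld}, at least $7n/\eps^2$ steps $m<m_0$ therefore satisfy
$|D_m|\ge\nu(G_m)>(1-\eps)n/2$. Suppose that $|X|\ge\eps n$ and
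$|\Gamma(X)|\le(\frac12-\eps)n$ in $G_{m_0}$, and let
$Y:=V\setminus\Gamma(X)$. Each of these steps has $|Y\cap D_m|\ge\eps n/2$, so
\[
|X|\sum_{m<m_0}|Y\cap D_m|\ge\eps n\cdot\frac{7n}{\eps^2}\cdot\frac{\eps n}2>3n^3,
\]
contrary to Lemma~\ref{lem:empty}. So $G_{m_0}$ is an expander, and hence so are
all later graphs.
\end{proof}

\section{Forming a perfect matching}\label{sec:matching}

In this section we prove Lemma~\ref{lem:time} and deduce
Theorem~\ref{thm:final}(i). The structural input is one deterministic lemma.
Given an exposed set $W$ and $w\in W$, call $w$ \emph{mobile in $W$} if there
are more than $(\frac12-\eps)n$ vertices $v$ for which
$W-w+v:=(W\setminus\{w\})\cup\{v\}$ is an exposed set. Every such $v$ lies
outside $W\setminus\{w\}$, because exposed sets have equal size.

\begin{lem}\label{lem:mobile}
Let $G$ be a K\H{o}nig graph and an expander, with an optimal cover $C$ and an
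exposed set $W$.
\begin{enumerate}[(a)]
\item All but at most $\eps n$ vertices $c\in C$ are \emph{good for $W$}, in the
following sense: for every $w\in W$, the vertex $w$ is mobile in $W$ in the
graph $G+wc$.
\item If $|A(G)|\ge\eps n$, then some vertex is mobile in $W$ in the graph $G$
itself.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a maximum matching that misses $W$. It matches $C$ with
$B\setminus W$, where $B:=V\setminus C$. Form a digraph on $B$ with an arc from
$b$ to $b'$ whenever $b$ is adjacent in $G$ to the $M$-partner of $b'$. Let
$R(b)$ be the set of vertices reachable from $b$, including $b$ itself. Call $b$
\emph{wide} if $|R(b)|>(\frac12-\eps)n$, and \emph{narrow} otherwise. A directed
path from $w\in W$ to $v$ corresponds to an $M$-alternating path in $G$, and
switching $M$ along it shows that $W-w+v$ is an exposed set. So every wide
vertex of $W$ is mobile in $W$.

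Call $X\subseteq B$ \emph{closed} if no arc leaves it. Each $R(b)$ is closed,
and unions of closed sets are closed. If $X$ is closed, then
$\Gamma(X)\subseteq C$ is matched by $M$ into $X\setminus W$, so
\begin{equation}\label{eq:closed}
|\Gamma(X)|\le|X\setminus W|.
\end{equation}
As $G$ is an expander, no closed set has size in $[\eps n,(\frac12-\eps)n]$. Let
$U$ be the union of the sets $R(b)$ over all narrow $b$. Each of these sets has
fewer than $\eps n$ vertices. If $|U|\ge\eps n$, then adding them one at a time
would produce a closed set with size in $[\eps n,2\eps n]$, which is impossible.
Hence $|U|<\eps n$.

For~(a), it follows that all but at most $\eps n$ vertices $c\in C$ have a wide
partner $b$. Adding the edge $wc$ keeps $C$ optimal and $M$ maximum, and it
creates an arc from $w$ to $b$. So $w$ becomes wide, and therefore mobile.

For~(b), let $X:=\bigcup_{w\in W}R(w)$. Then $|\Gamma(X)|\le|X|-|W|$
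by~\eqref{eq:closed}, so every matching misses at least $|W|$ vertices of $X$.
Thus every exposed set lies in $X$, and $|X|\ge|A(G)|>|U|$. Hence the vertices
of $W$ are not all narrow.
\end{proof}

Say that a step $m$ with $d_m>0$ \emph{makes progress} if it lowers the
deficiency, or keeps the deficiency and raises the stage. By
Proposition~\ref{prop:basic}(c), the stage cannot drop while the deficiency is
constant. Consequently,
\begin{equation}\label{eq:once}
\text{for each $d$ and $i$, at most one step with $d_m=d$ in stage $i$ makes
progress.}
\end{equation}
Call a step $m<T$ \emph{regular} if $G_m$ is an expander and $\Gall m$ has
maximum degree at most $\eps n$. This depends only on $(e_1,\dots,e_m)$. Put
\[
p_1(d):=\frac dn\qquad\text{and}\qquad p_2(d):=\frac{2(d-1)}n .
\]

\begin{lem}\label{lem:progress}
Let $i\in\{1,2\}$. Conditional on $(e_1,\dots,e_m)$, a regular step $m$ in stage
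$i$ makes progress with probability at least $(1-5\eps)p_i(d_m)$.
\end{lem}

\begin{proof}
Fix an optimal cover $C$ and an exposed set $W$ of $G_m$, and let $d:=d_m$. Then
$|C|\ge(1-\eps)n/2$ by~\eqref{eq:smalld}. Recall that boosters and pairs meeting
$C$ are accepted when offered, and that $e_{m+1}$ is uniform among at most
$n^2/2$ pairs.

\emph{Stage 1.} If $w\in W$ and $c\in C$ is good for $W$, then
$|A(G_m+wc)|>(\frac12-\eps)n$, so the pair $wc$ makes progress. By
Lemma~\ref{lem:mobile}(a) and the degree bound, each $w\in W$ lies in at least
$|C|-2\eps n\ge(1-5\eps)n/2$ such pairs that have not yet been offered. The
probability of progress is therefore at least $(1-5\eps)d/n$.

\emph{Stage 2.} By Lemma~\ref{lem:mobile}(b), there are a vertex $w_0\in W$ and
a set $R$ of more than $(\frac12-\eps)n$ vertices such that $W_u:=W-w_0+u$ is an
exposed set for each $u\in R$. For each $u$, at most $\eps n$ vertices of $C$
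fail to be good for $W_u$. Let $C'$ be the set of $c\in C$ that are good for
$W_u$ for at least half of all $u\in R$. Double counting gives
$|C'|\ge|C|-2\eps n$. The sets $R$, $C'$ and $W\setminus\{w_0\}$ are pairwise
disjoint.

We claim that every pair joining a vertex $w\in W\setminus\{w_0\}$ to $R\cup C'$
makes progress. If $u\in R$, then $wu$ lies in $W_u$ and so is a booster. Now
let $c\in C'$. For at least $|R|/2$ vertices $u\in R$, there are more than
$(\frac12-\eps)n$ vertices $v$ such that $W_u-w+v$ is an exposed set of
$G_m+wc$. This set contains the distinct vertices $u$ and $v$. So $G_m+wc$ has
at least $\frac14(\frac12-\eps)^2n^2\ge\eps^2n^2/3$ boosters and is in stage~3,
which proves the claim.

Each of the $d-1$ choices of $w$ lies in at least
$|R|+|C'|-\eps n\ge(1-5\eps)n$ such pairs that have not yet been offered. The
probability of progress is therefore at least $(1-5\eps)\cdot2(d-1)/n$.
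\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
By~\eqref{eq:degree} and Lemma~\ref{lem:expand}, with high probability
$S_3\le2n/\eps^2$ and all steps $m_0\le m<T$ are regular.

Fix $i\in\{1,2\}$. For $m<T$, let $Z_m:=1/p_i(d_m)$ if step $m$ is in stage $i$
and makes progress, and let $Z_m:=0$ otherwise. The deficiency is even and
$p_i(d)\ge d/n$, so~\eqref{eq:once} gives
\[
Z\le\sum_{j=1}^{n/2}\frac1{p_i(2j)}=\frac{n\log n}{2i}+O(n)
\qquad\text{and}\qquad
\sum_{m<T}Z_m^2\le\sum_{j\ge1}\frac{n^2}{4j^2}\le n^2 .
\]
By Lemma~\ref{lem:progress}, every regular step in stage $i$ has
$\EE_m[Z_m]\ge1-5\eps$. Hence Lemma~\ref{lem:mart}(a) shows that, with high
probability,
\[
(1-5\eps)(S_i-m_0)\le Z^*\le Z+n\sqrt{\log n}\le(1+o(1))\frac{n\log n}{2i}.
\]
As $\eps\le\frac1{100}$, this gives the bounds on $S_1$ and $S_2$.

Finally, let $Z_m$ instead indicate that step $m$ makes progress. Then
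$Z=\sum Z_m^2\le3n/2$ by~\eqref{eq:once}, so $Z^*\le2n$ with high probability.
Every regular step in stage 1 or 2 has $\EE_m[Z_m]\ge d_m/(2n)$, so these steps
contribute at most $4n^2$ to $\sum_{m<T}d_m$. The other steps contribute at most
$(m_0+S_3)n=O(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}(i)]
Choose $\eps\le\delta/6$. With high probability, the number of $m<T$ for which
$G_m$ has no perfect matching is
$S_1+S_2+S_3\le(\frac34+6\eps)n\log n<T$. These values of $m$ form an initial
segment, so $G_{(3/4+6\eps)n\log n}$ has a perfect matching.
\end{proof}

\section{The structure of $G_N$}\label{sec:final}

In this section we take $\eps=\frac1{100}$. Once $G_m$ has a perfect matching,
Proposition~\ref{prop:basic}(c) shows that the family of optimal covers can only
shrink, and hence so can $D_m$.

\begin{proof}[Proof of Theorem~\ref{thm:final}(ii)]
Let $t_1:=0.8\,n\log n$, $t_2:=0.9\,n\log n$ and $U:=V\setminus D_{t_2}$. With
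high probability $G_{t_1}$ has a perfect matching, so that
$D_{t_2}\subseteq D_m$ for $t_1\le m\le t_2$. Lemma~\ref{lem:rigid} then gives
\[
|D_{t_2}|\le\frac n2+\frac{6n^2}{t_2-t_1}=\left(\frac12+o(1)\right)n .
\]
Together with~\eqref{eq:degree}, this shows that with high probability every
vertex is joined to $U$ by at least $0.48n$ pairs outside $\Gall{t_2}$.
Condition on any $(e_1,\dots,e_{t_2})$ for which this holds and $G_{t_2}$ has a
perfect matching. For a given vertex, the probability that none of these pairs
is offered before time $T$ is at most
\[
\left(1-\frac{0.48n}N\right)^{T-t_2}\le n^{-0.96\cdot1.1}=o(1/n).
\]
So with high probability, for every vertex $v$, some pair $vu$ with $u\in U$ is
offered at a step $t_2\le m<T$.

If $vu$ is accepted, then $v$ lies in every optimal cover of $G_T$, since $u$
lies in none. If $vu$ is rejected, then $v\notin D_m$, so $v$ lies in no optimal
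cover of $G_T$. Thus $G_T$ has a unique optimal cover $C$. The family of optimal
covers shrinks and is never empty, so it equals $\{C\}$ at all later times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}(iii)]
For $m\ge T$ we have $D_m=C$, so no pair meeting $C$ is rejected at these steps.
For a fixed set $X\subseteq V$ and $m<T$, let $Z_m(X)$ indicate that $e_{m+1}$
meets $X$ and is rejected. Such a pair has an end in $X\setminus D_m$, so
\[
Z^*(X)\le\sum_{m<T}\frac{n|X\setminus D_m|}{N-T}
\le\frac3n\sum_{m<T}|X\setminus D_m| .
\]
Since $|C|=n/2$ and $|D_m|\ge(n-d_m)/2$, we have
$|C\setminus D_m|\le d_m/2+|D_m\setminus C|$. By Lemmas~\ref{lem:rigid}
and~\ref{lem:time}, there is therefore an absolute constant $K\ge1$ such that,
with high probability, $Z^*(X)\le Kn$ for the set $X=C$. On the other hand,
Lemma~\ref{lem:mart}(b) shows that with probability at least
$1-2^ne^{-Kn}=1-o(1)$, every set $X$ with $Z^*(X)\le Kn$ has $Z(X)<3Kn$. Hence
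fewer than $3Kn$ pairs meeting $C$ are ever rejected.
\end{proof}

\section{Delayed perfect matching threshold}\label{sec:delay}

Let $I_m$ be the number of isolated vertices of $G_m$. As in the coupon
collector problem, it is convenient to measure $I_m$ on the scale of the
harmonic numbers $h(k):=\sum_{j=1}^k1/j$, where $h(0)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
Choose $\eps\le\delta/10$ and let $t:=(\frac34-\delta)n\log n$. For $m<t$ put
$Z_m:=h(I_m)-h(I_{m+1})$, so that $Z=h(n)-h(I_t)$. A step removes at most two
isolated vertices, so $\sum Z_m^2\le2\sum_{j\ge1}j^{-2}\le4$. By
Lemma~\ref{lem:mart}(a), with high probability
\begin{equation}\label{eq:harmonic}
h(I_t)\ge\log n-Z^*-\sqrt{\log n}.
\end{equation}

It remains to bound $Z^*$. If $I_m=0$, and in particular if $d_m=0$, then
$Z_m=0$. Suppose that $I_m=k\ge1$. The isolated vertices lie in $A_m$. By
Proposition~\ref{prop:basic}(b), a pair containing one of them can be accepted
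only if its other end is in $A_m\cup D_m$. So at most $k(|A_m\cup D_m|-k)$ pairs
give $Z_m=1/k$. If $k\ge2$, the $\binom k2$ pairs of isolated vertices each give
$Z_m=\frac1k+\frac1{k-1}$, and these values sum to $k-\frac12$. All other pairs
give $Z_m=0$. Therefore
\[
\EE_m[Z_m]\le\frac{|A_m\cup D_m|}{N-T}.
\]
Let $C$ be an optimal cover of $G_T$. In stage~1 we have
$|A_m\cup D_m|\le(\frac12+\eps)n+|D_m\setminus C|$, and in stages 2 and~3 we
have $|A_m\cup D_m|\le n$. Lemmas~\ref{lem:rigid} and~\ref{lem:time} now show
that, with high probability,
\begin{align*}
Z^*&\le\frac{(\frac12+\eps)nt+\frac n2(S_2+S_3)+6n^2}{N-T}\\
&\le\left((1+2\eps)\left(\tfrac34-\delta\right)+\tfrac14+2\eps+o(1)\right)\log n
\le(1-\delta+4\eps)\log n .
\end{align*}
By~\eqref{eq:harmonic} and the choice of $\eps$, we get
$h(I_t)\ge1+\frac\delta2\log n$. Since $h(k)\le1+\log k$ for $k\ge1$, this means
that $I_t\ge n^{\delta/2}$.
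\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:open}

Theorems~\ref{thm:final} and~\ref{thm:delay} determine the leading term of the
time at which a perfect matching appears. Our error terms come from the fixed
constant $\eps$, and it would be interesting to know the true width of the
window.

\begin{ques}
Is it true that, for every function $\omega(n)\to\infty$, the first perfect
matching appears within $\omega(n)\,n$ steps of $\frac34n\log n$ with high
probability?
\end{ques}

We have not tried to optimise the constant $2$ in Theorem~\ref{thm:final}(ii).

\begin{ques}
Fix $\delta>0$. Does $G_{(3/4+\delta)n\log n}$ have a unique optimal cover with
high probability?
\end{ques}

Our argument also leaves open the problem, raised in~\cite{kkms}, of whether the
number of missing pairs in Theorem~\ref{thm:final}(iii) is $o(n)$.

\end{document}
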